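\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\dist{\operatorname{dist}}\def\Var{\operatorname{Var}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Brownian motion in the Coulomb potential of a Poisson cloud:\\
Limit laws, complete localization and ageing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle $B_s$ in $\R^3$ is coupled, with strength $\theta\ne0$, to the Coulomb (or Newton) potential of a Poisson cloud $\omega$,
$$
V(x)=\int_{\R^3}\Big(\frac1{|x-y|}-\frac1{|y|}\Big)[\omega(dy)-dy].
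$$
We prove that the quenched moment $Z_t=\E_0\exp\{\theta\int_0^tV(B_s)ds\}$ satisfies
$$
\frac{\log Z_t}{t^{5/3}}\Rightarrow\max_{\gamma_0=0}\int_0^1\Big(W(\gamma_s)-\frac{|\dot\gamma_s|^2}2\Big)ds,
$$
where $W$ is a multiple of L\'evy's Brownian field, and
$$
\limsup_{t\to\infty}\frac{\log Z_t}{t^{5/3}(\log\log t)^{2/3}}=3\Big(\frac{\pi^2\theta^4}{10}\Big)^{1/3}\quad a.s.
$$
Under the quenched Gibbs measure the particle travels a distance of order $t^{4/3}$. After a random fraction of the available time it is captured by a single island of size $O(1)$. The solution of the parabolic Anderson equation is asymptotically a multiple of one ground state, and it ages.

These results are proved for all shape functions $|x|^{-p}$ on $\R^d$ with $0<p<2$ and $(d-2)/2<p<d/2$. In this range potential differences can be renormalized, but the potential itself cannot.
\end{abstract}

\section{Introduction}

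Let $B_s$ be a standard Brownian motion in $\R^d$, and let $\omega(dx)$ be an independent Poisson field of unit intensity. We write $\P_x,\E_x$ for the Brownian motion started at $x$, and $\P,\E$ for the environment. A shape function $K$ defines the Poisson potential $V=K*\omega$. The objects of interest are the quenched exponential moment and the quenched Gibbs measure,
\begin{equation}\label{Z}
Z_t=\E_0\exp\Big\{\theta\int_0^tV(B_s)ds\Big\},\qquad
d\Q_t=\frac1{Z_t}\exp\Big\{\theta\int_0^tV(B_s)ds\Big\}d\P_0 .
\end{equation}
The first is the total mass in the parabolic Anderson model, and the second tells where this mass sits. For bounded integrable shapes see \cite{CM,Fuk,GKM,Szn}.

The shapes of physical interest are the powers $|x|^{-p}$. For $p\le d$ the sum over the cloud diverges. Chen and Kulik \cite{CK} introduced the renormalized potential $\int|x-y|^{-p}[\omega(dy)-dy]$, which exists exactly when $d/2<p<d$. In that range Chen \cite{Chen} proved strong laws for $\log Z_t$. The normalization is $t(\log t)^{(d-p)/d}$ for $\theta<0$, and $t(\log t/\log\log t)^{2/(2-p)}$ for $\theta>0$ and $p<2$. Chen and Rosi\'nski \cite{CR} treated the critical case $d=3$, $p=2$. They found the integrability threshold $\theta=1/16$ and showed by integral tests that no strong law holds below it. Nelson and dos Santos \cite{NS} included the threshold value and proved tightness of the normalized logarithm. Both papers ask for a limit in distribution.

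This theory leaves out the most familiar member of the family, the potential of Coulomb and Newton, for which $d=3$ and $p=1<d/2$. Subtracting the mean does not help here, because the variance diverges as well. However, $\Q_t$ depends only on differences of the potential, and these do exist; this is classical for the gravitational field of random stars \cite{Cha,CPPR}. We therefore study
\begin{equation}\label{V}
V(x)=\int_{\R^d}\Big(\frac1{|x-y|^p}-\frac1{|y|^p}\Big)[\omega(dy)-dy]
\end{equation}
under the assumptions
\begin{equation}\label{range}
H:=\frac d2-p\in(0,1),\qquad 0<p<2,\qquad\theta\ne0 .
\end{equation}
The integrand in \eqref{V} is square integrable precisely when $0<H<1$. The condition $p<2$ makes the singularities subcritical. We know of no earlier result on \eqref{Z} in this range.

We obtain a limit in distribution for $\log Z_t$, its exact upper envelope, and the scaling limit of the path. We then prove complete localization and ageing. Theorems of the latter kind are known for lattice models with independent potential values, for instance \cite{KLMS,MOS,BKS,DX}; for the pinning effect among Poisson obstacles see \cite{Szn}. In those models the particle chooses among nearly independent islands, and its travel time is negligible. Neither is true here. The potential is correlated on all scales, the journey takes a positive fraction of the time, and the best site has competitors at every distance from it. It is not even clear at the outset that the particle ever stops.

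The paper is organized as follows. Section \ref{main} states the results. Section \ref{basic} collects basic estimates, including a strong Gaussian approximation of the potential. Section \ref{laws} proves the weak and strong laws by a Laplace principle. Section \ref{loc} proves localization. Its main ingredient is a description of the Poisson potential seen from its maximum, valid from the macroscopic scale down to scale one (Proposition \ref{peak}). Section \ref{var} is devoted to the limiting variational problem and shows that its maximizer stops before the terminal time.

\section{Main results}\label{main}

We assume \eqref{V} and \eqref{range} throughout, and put
$$
\xi=\frac2{2-H},\qquad\chi=\frac{2+H}{2-H}.
$$
Let $W$ be the continuous centered Gaussian field on $\R^d$ with $W(0)=0$ and
$$
\E\big(W(x)-W(y)\big)^2=\theta^2\kappa^2|x-y|^{2H},\qquad
\kappa^2=\int_{\R^d}\big(|e_1-y|^{-p}-|y|^{-p}\big)^2dy .
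$$
In the Coulomb case $d=3$, $p=1$ we have $H=1/2$, $\xi=4/3$, $\chi=5/3$ and $\kappa^2=4\pi$.

For an absolutely continuous path $\gamma:[0,a]\to\R^d$ let $\cE(\gamma)=\frac12\int_0^a|\dot\gamma_s|^2ds$, and let $\cE(\gamma)=\infty$ for other paths. The \emph{action} of $\gamma$ in a potential $f$ is $\int_0^af(\gamma_s)ds-\cE(\gamma)$. Define
$$
M_a(f)=\sup_{\gamma_0=0}\Big\{\int_0^af(\gamma_s)ds-\cE(\gamma)\Big\}.
$$

\begin{theorem}\label{T1}
Fix $a>0$. Almost surely $M_a(W)$ has a unique maximizer $\gamma^a$, and its endpoint $z_a$ is a strict local maximum of $W$. There is $T_a\in(0,a)$ such that $\gamma^a_s=z_a$ if and only if $s\ge T_a$. For all $b$ in a neighborhood of $a$, the maximizer of $M_b(W)$ is unique and ends at $z_a$.
\end{theorem}

Let $\mathbf P_t=\P(d\omega)\Q_t(dB)$ be the joint law of the environment and of a path sampled from the quenched Gibbs measure.

\begin{theorem}\label{T2}
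Almost surely $Z_t<\infty$ for all $t$. Under $\mathbf P_t$, as $t\to\infty$,
$$
\Big(t^{-\chi}\log Z_t,\ (t^{-\xi}B_{st})_{0\le s\le1}\Big)\Rightarrow\big(M_1(W),\gamma^1\big)
\quad\text{in }\R\times C([0,1],\R^d).
$$
\end{theorem}

\begin{theorem}\label{T3}
Let $\sigma^2=\sup_{\gamma_0=0}\Var\big(\int_0^1W(\gamma_s)ds\big)/(1+\cE(\gamma))^2$. Then
$$
\limsup_{t\to\infty}\frac{\log Z_t}{t^\chi(\log\log t)^{1/(2-H)}}=(2\sigma^2)^{1/(2-H)}\qquad a.s.
$$
In the Coulomb case the right hand side equals $3(\pi^2\theta^4/10)^{1/3}$.
\end{theorem}

The exponents come from balancing the gain $tR^H$ at distance $R$ against the cost $R^2/t$. This is a Flory argument of the kind used for columnar disorder in \cite{KH}. In contrast with the range $p>d/2$, the limits do not depend on the sign of $\theta$.

We turn to the parabolic Anderson equation
\begin{equation}\label{PAM}
\partial_tu=\tfrac12\Delta u+\theta Vu,\qquad u(0,\cdot)=\delta_0 .
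\end{equation}
Its Feynman--Kac solution has total mass $Z_t$, and $\pi_t=u(t,\cdot)/Z_t$ is the density of $B_t$ under $\Q_t$. Let $X_t$ be the point $x\in\Z^d$ for which $x+[0,1)^d$ has the largest $\pi_t$-mass. Here and below, ties are broken lexicographically. Theorem \ref{T2} locates the particle up to $o(t^\xi)$. The next theorem, which is our main result, locates it up to $O(1)$.

\begin{theorem}\label{T4}
We have
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{t\to\infty}\mathbf P_t\{|B_t-X_t|>L\}=0 .
\end{equation}
Further, let $L_t\to\infty$ with $L_t=o(t^\xi)$. Let $\phi_t>0$ be the principal Dirichlet eigenfunction of $\frac12\Delta+\theta V$ in the ball $B(X_t,L_t)$, extended by zero. Then
\begin{equation}\label{gs}
\big\|\pi_t-\phi_t/\|\phi_t\|_1\big\|_1\to0\quad\text{in probability},
\end{equation}
and under $\mathbf P_t$
\begin{equation}\label{frac}
\frac1t\int_0^t1\{|B_s-X_t|\le L_t\}ds\Rightarrow1-T_1\in(0,1).
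\end{equation}
\end{theorem}

\begin{theorem}\label{T5}
For every $a>1$, as $t\to\infty$,
$$
\tfrac12\|\pi_{at}-\pi_t\|_1\Rightarrow1\{z_a\ne z_1\}.
$$
The probability $\P\{z_a=z_1\}$ tends to $1$ as $a\downarrow1$ and to $0$ as $a\to\infty$.
\end{theorem}

Thus between the times $t$ and $at$ the profile of the solution is either unchanged, even on scale one, or displaced by a distance of order $t^\xi$.

The assumption $p<2$ is needed only to control the singularities. For the bounded shape $(1\vee|x|)^{-p}$ the term $S$ below is absent, and the same proofs work for all $p>0$ with $0<H<1$. We do not treat the borderline $p=d/2$. We also leave open whether the shape $\pi_t(X_t+\cdot)$ converges in law.

\section{Basic estimates}\label{basic}

Constants $c,C$ may change from line to line. They depend on $d,p,\theta$ and on parameters that have been declared fixed. For a cube $I$, $mI$ is the concentric cube with $m$ times its side. For random variables, $\|\cdot\|_q$ is the $L^q(\P)$ norm.

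\subsection{Decomposing the Poisson potential}

From now on $K(x)=(1\vee|x|)^{-p}$. Take a smooth partition of unity $(\zeta_k)_{k\ge0}$, with $\zeta_0$ supported in $\{|x|\le2\}$, $\zeta_1$ supported in $\{1\le|x|\le4\}$, and $\zeta_k=\zeta_1(2^{1-k}\cdot)$ for $k\ge1$. Put
$$
Y_k(x)=\theta\int(K\zeta_k)(x-y)[\omega(dy)-dy],\qquad Y(x)=\sum_{k\ge0}\big(Y_k(x)-Y_k(0)\big),
$$
$$
S(x)=\theta\int\big(|x-y|^{-p}-1\big)_+\omega(dy),\qquad n(x)=1+\omega\big(B(x,2)\big).
$$
Rosenthal's inequality gives, for $q\ge2$,
\begin{equation}\label{ros}
\Big\|\int g(y)[\omega(dy)-dy]\Big\|_q\le C_q\big(\|g\|_{L^2}+\|g\|_\infty\big).
\end{equation}
So for $k\ge1$ and $r=2^k$, the derivatives of $Y_k$ of order $j$ at a given point have $L^q$ norm at most $C_{q,j}r^{H-j}$. By Sobolev's inequality, for every cube $I$ of side $r$,
\begin{equation}\label{layer}
\Big\|\sup_{3I}|\nabla Y_k|\Big\|_q\le C_qr^{H-1}.
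\end{equation}
Hence the series for $Y$ converges locally uniformly a.s. The field $Y$ is continuous and has stationary increments, and its oscillation on a unit cube has all moments. We use the version of $V$ given by
\begin{equation}\label{dec}
\theta V=Y+S-S(0).
\end{equation}
Adding a point $y$ to $\omega$ changes $Y$ by $\theta K(\cdot-y)$ plus a constant. By the Borel--Cantelli lemma,
\begin{equation}\label{nlog}
\sup_xn(x)/\log(2+|x|)<\infty\qquad a.s.
\end{equation}

\subsection{Bounds for the singular part}

Put $\nu=2/(2-p)$.

\begin{lemma}\label{kato}
Suppose that $n\le N$ on a Borel set $D$. For $b\ge1$, $s>0$ and $f\in W^{1,2}(\R^d)$,
$$
\sup_x\E_x\exp\Big\{b\int_0^s(|S|1_D)(B_u)du\Big\}\le2e^{C(bN)^\nu s},
$$
$$
b\int_D|S|f^2\le\tfrac12\|\nabla f\|_2^2+C(bN)^\nu\|f\|_2^2 .
$$
\end{lemma}

\begin{proof}
Only the Poisson points within distance $1$ of $D$ contribute. Those in a given unit cube are covered by $C$ balls of radius $2$ centered in $D$, so there are at most $CN$ of them. For $u\le1$, the expectation $\E_x(|B_u-y|^{-p}-1)_+$ is at most $Cu^{-p/2}$, and at most $Ce^{-|x-y|}$ when $|x-y|\ge2$. Therefore
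$$
\E_x\int_0^s(|S|1_D)(B_u)du\le CNs^{1/\nu},\qquad s\le1 .
$$
Khasminskii's lemma \cite{Sim}, applied on intervals of length $c(bN)^{-\nu}$, gives the first bound. It controls the $L^\infty$ norm of the symmetric semigroup generated by $\frac12\Delta+b|S|1_D$, and hence its $L^2$ norm. Letting $s\to\infty$ gives the second bound.
\end{proof}

Decompose according to the integer part $j$ of $\max_{s\le t}|B_s|$. The Cauchy--Schwarz inequality, Lemma \ref{kato} and \eqref{nlog} show that a.s., for all $b$ and $t$,
\begin{equation}\label{Smom}
\E_0\exp\Big\{b\int_0^t|S(B_s)|ds\Big\}\le C\sum_{j\ge0}\exp\Big\{-\frac{cj^2}t+C_{b,\omega}\,t\log^\nu(3+j)\Big\}.
\end{equation}
The right hand side is finite, and it is $\exp\{O(t\log^\nu t)\}$ as $t\to\infty$.

\subsection{Gaussian approximation}

\begin{lemma}\label{couple}
There are $H_0<H$ and a coupling of $\omega$ and $W$ such that
$$
\sup_x|Y(x)-W(x)|/(1+|x|)^{H_0}<\infty\qquad a.s.
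$$
\end{lemma}

\begin{proof}
Cut $[-1,1)^d$ into unit cubes. For $j\ge0$, cut $[-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d$ into cubes of side $2^{\lfloor j/2\rfloor}$. The cube containing $y$ has side comparable to $(1+|y|)^{1/2}$. By \cite{KMT}, a Poisson variable with integer mean $m\ge1$ can be coupled to an $N(m,m)$ variable with $L^q$ error at most $C_q\log(2m)$ for all $q$. So we can couple $\omega$ with a white noise $\eta$, independently in different cubes $I$, in such a way that
$$
e_I=\omega(I)-|I|-\eta(I)\quad\text{satisfies}\quad\|e_I\|_q\le C_q|I|^{1/4}.
$$

Let $k^0_x(y)=|x-y|^{-p}-|y|^{-p}$ and define $W(x)=\theta\int k_x^0\,d\eta$. Let $k_x(y)=K(x-y)-K(y)$, and let $\bar k_x$ be obtained by averaging $k_x$ over each cube. Then
\begin{equation}\label{three}
\frac{Y(x)-W(x)}\theta=\int(k_x-\bar k_x)[d\omega-dy]+\sum_I\bar k_x(I)e_I+\int(\bar k_x-k_x^0)d\eta .
\end{equation}

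Let $|x|$ be large and $\ell=|x|^{1/2}$. Clearly $\|k_x-k_x^0\|_{L^2}\le C$. We claim that $\|k_x-\bar k_x\|_{L^2}^2\le C|x|^H$. On cubes contained in $\{|y|\ge2|x|\}$ we have $|\nabla k_x|\le C|x||y|^{-p-2}$, so by Poincar\'e's inequality they contribute at most $C|x|^{2H-1}$. The other cubes have side at most $C\ell$, and on them we treat the two terms of $k_x$ separately. The term $K(y)$ contributes at most
$$
C\int_{|y|\le3|x|}(1+|y|)^{-2p-1}dy\le C|x|^H.
$$
For the term $K(x-y)$ we use Poincar\'e's inequality only on the cubes that miss $B(x,\ell)$. Its contribution is at most
$$
\int_{|u|\le C\ell}|u|^{-2p}du+C\ell^2\int_{|u|\ge\ell}|u|^{-2p-2}du\le C|x|^H.
$$
This proves the claim.

The $e_I$ are independent and centered. By the Marcinkiewicz--Zygmund inequality, and by splitting the integral at $|y|=\ell$,
$$
\Big\|\sum_I\bar k_x(I)e_I\Big\|_q^2\le C_q\int k_x(y)^2(1+|y|)^{-d/4}dy\le C_q\big(|x|^H+|x|^{2H-d/8}\big).
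$$
With \eqref{ros} and \eqref{three}, this gives $\|Y(x)-W(x)\|_q\le C_q|x|^{H_1}$ for all $q$, where $H_1=\max\{H/2,H-d/16\}$. Take $H_0\in(H_1,H)$. Now apply the Borel--Cantelli lemma to the lattice points and to the oscillations of $Y$ and $W$ on unit cubes.
\end{proof}

We use this coupling in Sections \ref{laws} and \ref{loc}.

\subsection{The action functional}

Let $\cC$ be the separable Banach space of continuous $f$ with $f(x)=o(|x|)$ at infinity, normed by $\sup|f(x)|/(1+|x|)$. Put
$$
\|f\|_*=|f(0)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{H/2}(1+|x|+|y|)^{1/2}}.
$$
Sets bounded in $\|\cdot\|_*$ are relatively compact in $\cC$. By Kolmogorov's criterion and scaling, $\|W\|_*<\infty$ a.s. We shall use three elementary facts about $f\in\cC$.

\begin{itemize}
\item[(F1)] Since $\max|\gamma|\le(2a\cE(\gamma))^{1/2}$, the superlevel sets of the action are compact for uniform convergence. Hence maximizers exist and $M_a$ is continuous on $\cC$. If $f_j\to f$ and $f$ has a unique maximizer, then maximizers for $f_j$ converge to it uniformly.
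\item[(F2)] A maximizer $\gamma$, from any starting point, is constant from the first time at which $f(\gamma_s)$ attains its maximum. Otherwise stopping at that time would increase the action. In particular $f(\gamma_s)\le f(\gamma_a)$ for all $s$.
\item[(F3)] For $t,R>0$ we have $M_t(f)=(R^2/t)\,M_1\big(t^2R^{-2}f(R\,\cdot)\big)$.
\end{itemize}

\section{Weak and strong laws}\label{laws}

Theorem \ref{T1} is used in Sections \ref{weak} and \ref{final}. Its proof, in Section \ref{var}, relies only on Section \ref{basic} and Proposition \ref{peak}.

\subsection{A Laplace principle}

Since $Y\in\cC$ a.s., the finiteness of $Z_t$ follows from \eqref{dec} and \eqref{Smom}.

\begin{lemma}\label{laplace}
The following holds for almost every $(\omega,W)$. Let $t\to\infty$ along a sequence and let $R=R(t)\ge t^\xi$. Suppose that $t^2R^{-2}W(R\,\cdot)\to f$ in $\cC$. Then for every $a>0$,
$$
tR^{-2}\log Z_{at}\to M_a(f).
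$$
If $M_a(f)$ has a unique maximizer $\gamma$, then $\Q_{at}\{\max_{s\le a}|R^{-1}B_{st}-\gamma_s|\ge\delta\}\to0$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Put $N=R^2/t\ge t^\chi$ and $b_s=B_{st}/R$. The process $b$ has the law of $N^{-1/2}B$. Since $t^2R^{-2}\le R^{-H}$, Lemma \ref{couple} shows that $g=t^2R^{-2}Y(R\,\cdot)$ also tends to $f$ in $\cC$. We have
$$
\theta\int_0^{at}V(B_s)ds=N\int_0^af(b_s)ds+\mathcal R,
$$
$$
\mathcal R=N\int_0^a(g-f)(b_s)ds+\int_0^{at}\big(S(B_s)-S(0)\big)ds .
$$
By \eqref{Smom}, the inequality $\chi>1$ and the Gaussian tail of $\max|b|$, we have $\E_0e^{m|\mathcal R|}=e^{o(N)}$ for every fixed $m$.

By the theorems of Schilder and Varadhan \cite{DZ}, for $q>0$ and closed sets $\Gamma$ of paths,
$$
\limsup\frac1N\log\E_0\Big[e^{qN\int_0^af(b_s)ds};\,b\in\Gamma\Big]\le\sup_{\gamma\in\Gamma,\,\gamma_0=0}\Big\{q\int_0^af(\gamma_s)ds-\cE(\gamma)\Big\}.
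$$
When $\Gamma$ is the whole space, the limit exists and equality holds. Varadhan's moment condition is satisfied because $f$ grows at most linearly. The right hand side is convex in $q$, and is either finite or identically $-\infty$. So we may remove $\mathcal R$ by H\"older's inequality, in both directions, and let $q\to1$.

This proves the first assertion. For the second, take for $\Gamma$ the set of paths at distance at least $\delta$ from $\gamma$. By (F1), the supremum of the action over $\Gamma$ is less than $M_a(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{weak}

Take $R=t^\xi$. The field $W_t=R^{-H}W(R\,\cdot)=t^2R^{-2}W(R\,\cdot)$ has the law of $W$. Given $\epsilon>0$, Theorem \ref{T1} provides a compact $\cK\subset\cC$ with $\P\{W\in\cK\}\ge1-\epsilon$, on which the maximizer $\gamma^1(f)$ is unique.

Fix a realization for which Lemma \ref{laplace} holds. Every sequence $t\to\infty$ with $W_t\in\cK$ has a subsequence along which $W_t$ converges in $\cK$. By Lemma \ref{laplace} and (F1), for every $\delta>0$,
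$$
1\{W_t\in\cK\}\Big(\big|t^{-\chi}\log Z_t-M_1(W_t)\big|+\Q_t\Big\{\max_{s\le1}|R^{-1}B_{st}-\gamma^1_s(W_t)|\ge\delta\Big\}\Big)\to0 .
$$
Since $\epsilon$ is arbitrary, the expression in parentheses tends to zero in probability. \qed

\subsection{Proof of Theorem \ref{T3}}

Now take $R=t^\xi(\log\log t)^{\xi/4}$. Then $R^2/t$ is the normalization in the theorem, and
$$
t^2R^{-2}W(R\,\cdot)=(\log\log t)^{-1/2}R^{-H}W(R\,\cdot).
$$
Fernique's theorem and the Borel--Cantelli lemma along $R=2^j$ show that these functions are a.s.\ bounded in $\|\cdot\|_*$. By Lemma \ref{laplace}, compactness and (F3), we get $\log Z_t-M_t(W)=o(R^2/t)$ a.s. So it suffices to treat $M_t(W)$.

Let $\Sigma=\sup_{\gamma_0=0}\int_0^1W(\gamma_s)ds/(1+\cE(\gamma))$, which is finite a.s. The substitution $\gamma\mapsto\sqrt m\,\gamma$ and Borell's inequality \cite{LT} give
$$
\P\{M_1(W)>m\}=\P\{\Sigma>m^{1-H/2}\}\le\exp\Big\{-(1+o(1))\frac{m^{2-H}}{2\sigma^2}\Big\}.
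$$
Moreover $M_t(W)$ has the law of $t^\chi M_1(W)$, and it is non-decreasing in $t$ by (F2). The upper bound follows from the Borel--Cantelli lemma along $t=(1+\epsilon)^j$.

For the lower bound, fix a non-constant $\gamma$ with $\gamma_0=0$ and $\cE=\cE(\gamma)<\infty$. Let $\sigma_\gamma^2$ be the corresponding ratio in the definition of $\sigma^2$. The sequence $\Xi_j=2^{-jH}\int_0^1W(2^j\gamma_s)ds$ is stationary Gaussian, and its covariance at lag $j$ is $O(2^{-jH}+2^{-j(1-H)})$. Since the covariance tends to zero, \cite{Pic} gives
$$
\limsup_{j\to\infty}\Xi_j/\sqrt{2\log j}=\sigma_\gamma(1+\cE)\qquad a.s.
$$
Put $m=((1-\epsilon)2\sigma_\gamma^2\log\log t)^{1/(2-H)}$, and define $t=t_j$ by $t^\xi\sqrt m=2^j$. For infinitely many $j$ we have $\Xi_j\ge m^{1-H/2}(1+\cE)$. For these $j$ the path $2^j\gamma_{s/t}$ gives
$$
M_t(W)\ge t^\chi\big(m^{H/2}\Xi_j-m\cE\big)\ge t^\chi m .
$$
This proves the lower bound.

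Finally let $H=1/2$. Then $\E W(x)W(y)\le\theta^2\kappa^2(|x|\wedge|y|)$, with equality on a ray. Using $|\gamma_s|\le\int_0^s|\dot\gamma|$, we get
$$
\Var\int_0^1W(\gamma_s)ds\le\theta^2\kappa^2\int_0^1(1-s)^2|\dot\gamma_s|ds\le\theta^2\kappa^2\sqrt{2\cE/5}.
$$
Equality holds for motion along a ray with speed proportional to $(1-s)^2$. The best choice is $\cE=1/3$, so $\sigma^2=\frac9{16}\sqrt{2/15}\,\theta^2\kappa^2$. For $\kappa^2=4\pi$ this gives $(2\sigma^2)^2=27\pi^2\theta^4/10$. \qed

\section{Localization}\label{loc}

Put $\alpha=(1+H)/2\in(H,1)$. Fix $\beta>0$ with $\beta\nu<H/2$ and $\beta<(1-H)/2$.

\subsection{The potential seen from its maximum}

Fix a closed cube $U$. Let $X$ be the maximizer of $Y$ on the dilated cube $U_R=\{Rx:x\in U\}$, and put $h(x)=Y(X)-Y(x)$.

\begin{proposition}\label{peak}
For each $\epsilon>0$ there is $\rho\ge1$ such that, for all large $R$, the following holds with probability at least $1-\epsilon$. For all $x\in U_R$, with $s=|x-X|$,
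\begin{align}
&h(x)\ge cs^{H/2}&&\text{if }s\ge\rho,\label{P1}\\
&h(x)\ge cR^H(s/R)^\alpha&&\text{if }\rho\le s\le R/\rho,\label{P2}\\
&n(x)\le C(\rho+s)^\beta,\qquad h(x)\le C(\rho+s)^{d+1}.\label{P3}
\end{align}
\end{proposition}

A union bound over the possible positions of $X$ would force $\rho$ to grow with $R$. We avoid this by an induction from large scales to small ones.

For a half-open dyadic cube $I$ of side $r=2^k$, $k\ge1$, that meets $U_R$, put
$$
I^*=\{x:\dist(x,I)<2^{1/p}\sqrt d\,r\},\qquad G(I)=\sup_{I\cap U_R}Y-\sup_{U_R\setminus I^*}Y .
$$
We set $G(I)=\infty$ if $U_R\subset I^*$. If $G(I)>0$ then $X\in I^*$. So at most $C$ cubes of a given side have $G(I)>0$. The next lemma says that near ties are rare. It is a Poisson analogue of anti-concentration bounds for Gaussian maxima, such as those in \cite{CCK}.

\begin{lemma}\label{tie}
For $u>0$ and $1\le m\le r^{d/2}/4$, summing over the cubes of side $r$,
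$$
\sum_I\P\big\{0\le G(I)\le u,\ |\omega(I)-r^d|\le mr^{d/2}\big\}\le Cm\big(ur^{-H}+r^{-d/2}\big).
$$
\end{lemma}

\begin{proof}
Realize $\omega$ in $I$ as the first $N$ terms of a sequence of independent uniform points, where $N$ is Poisson with mean $r^d$. Condition on this sequence and on $\omega$ outside $I$, and write $\P'$ for the conditional law. Then $G(I)$ is a function $G_N$ of $N$.

For $y\in I$ we have $K(\cdot-y)\ge(\sqrt d\,r)^{-p}$ on $I$, and $K(\cdot-y)\le\frac12(\sqrt d\,r)^{-p}$ off $I^*$. So $G_j$ increases by at least $cr^{-p}$ when $j$ is moved by one in the direction of the sign of $\theta$. Hence at most $1+Cur^p$ values of $j$ have $G_j\in[0,u]$.

Let $j$ be such a value with $|j-r^d|\le mr^{d/2}$. The next $\lfloor r^{d/2}/m\rfloor$ values in that direction all have $G>0$. Over this range the ratio of consecutive Poisson weights is $\exp\{O(mr^{-d/2})\}$, so each of these values has probability at least $c\P\{N=j\}$. Therefore
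$$
\P\{N=j\}\le Cmr^{-d/2}\,\P'\{G(I)>0\}.
$$
Sum over $j$, take expectations, and use $\sum_I\P\{G(I)>0\}\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peak}]
Call a dyadic cube $I$ of side $r=2^k$ \emph{regular} if
$$
|\omega(I)-r^d|\le r^{d/2+\beta},\qquad\sup_{3I}n\le r^\beta,\qquad\sup_{3I}|\nabla Y_k|\le r^{H-1+\beta}.
$$
This event depends only on $\omega$ in $7I$. By \eqref{ros} and \eqref{layer}, it fails with probability at most $C_qr^{-q}$ for every $q$.

Let $I_k$ be the dyadic cube of side $r=2^k$ that contains $X$. Call the scale $k$ \emph{good} if $I_k$ is regular and $G(I_k)>r^{H/2}$, and \emph{bad} otherwise. For fixed $R$ and large $k$, at most $2^d$ cubes meet $U_R$, and they have $G=\infty$. So a.s.\ only finitely many scales are bad. We claim that for all large $k$, uniformly in $R$,
\begin{equation}\label{largest}
\P\{k\text{ is the largest bad scale}\}\le C2^{-ck}.
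\end{equation}

By Lemma \ref{tie}, the probability that $I_k$ is regular and $G(I_k)\le r^{H/2}$ is at most $Cr^{\beta-H/2}$. It remains to treat irregular cubes. Fix an integer $J>2(d+1)/H$. Suppose that $I_k=I$ and that all larger scales are good. Since $7I\subset3I_{k+2}$, we have $\omega(7I)\le Cr^{d+\beta}$.

Resample $\omega$ in $7I$. With probability at least $1/2$ the new configuration has at most $2(7r)^d$ points there. In that case every difference $Y(x)-Y(x')$ changes by at most $Cr^{d+\beta}<r^{JH/2}$, because $0<K\le1$. The ancestor $I_{Jk}$ of $I$ then still has $G>0$, so the new maximizer lies within $Cr^J$ of $I$. We have shown that the event
$$
O_I=\Big\{\P\big(\dist(X,I)\le Cr^J\ \big|\ \omega\text{ outside }7I\big)\ge\tfrac12\Big\}
$$
occurs. This event is independent of the regularity of $I$. Hence the probability that $I_k$ is irregular while all larger scales are good is at most
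$$
\sum_IC_qr^{-q}\P(O_I)\le2C_qr^{-q}\sum_I\P\{\dist(X,I)\le Cr^J\}\le C_q'r^{Jd-q}.
$$
Taking $q>Jd$ proves \eqref{largest}. So we can choose $k_0$, independent of $R$, such that all $k\ge k_0$ are good with probability at least $1-\epsilon/2$.

Next put $u_r=R^H(r/R)^\alpha=r^{H/2}(r/R^{1-H})^{1/2}$. If $r\le R^{1-H}$, a good scale has $G(I_k)>u_r$. If $R^{1-H}<r\le R$, take $m=(R/r)^\beta\le r^{H/2}$. The probability that some cube of side $r$ meeting $U_R$ has $|\omega(I)-r^d|>mr^{d/2}$ is at most $C_q(R/r)^dm^{-q}$. Also $r^{-d/2}\le(r/R)^{(1-H)/2}=u_rr^{-H}$. So Lemma \ref{tie} gives
$$
\P\{G(I_k)\le u_r\}\le C(r/R)^{(1-H)/2-\beta}.
$$
The sum over dyadic $r\le R/\rho$ is less than $\epsilon/2$ when $\rho$ is large.

We work off these exceptional events, with $\rho$ large compared with $2^{k_0}$. If $s\ge\rho$, take the largest $r=2^k$ with $(2^{1/p}+1)\sqrt d\,r\le s$. Then $x\notin I_k^*$, so $h(x)\ge G(I_k)$. This gives \eqref{P1} and \eqref{P2}.

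For \eqref{P3}, take the smallest $k\ge k_0$ with $r=2^k\ge s$. Then $x\in3I_k$, which gives the bound on $n(x)$. The terms $Y_j$ with $j>k$ contribute at most $s\sum_j2^{j(H-1+\beta)}\le Cs$ to $h(x)$. The terms with $j\le k$ together contribute at most $|\theta|\,\omega(7I_k)\le Cr^{d+\beta}$.
\end{proof}

\subsection{Relaxation to the ground state}

This subsection is deterministic, and we translate $X$ to the origin. Fix $\rho$, $C_1$ and $\delta_0\le1/\rho$, and let $D=B(0,\delta_0R)$ with $R$ large. Assume that \eqref{P1}--\eqref{P3} hold on $D$, and that
\begin{equation}\label{crude}
0\le h\le C_1R^H,\qquad n\le C_1\log R\qquad\text{on }D .
\end{equation}
Let $\cH=\frac12\Delta+S-h$ on $D$ with Dirichlet boundary condition. Let $\lambda$ be its top eigenvalue, and $\phi>0$ the eigenfunction with $\|\phi\|_2=1$. Write $\tau_D$ for the exit time from $D$. Let $\mathbf Q_x^u$ be the probability measure proportional to
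$$
\exp\Big\{\int_0^u(S-h)(B_s)ds\Big\}1\{\tau_D>u\}\,d\P_x .
$$
Given the path up to a stopping time $\tau\le u$, its remainder has law $\mathbf Q_{B_\tau}^{u-\tau}$.

\begin{proposition}\label{relax}
There are constants $\rho_1,c,C$, independent of $R$, with the following properties.
\begin{itemize}
\item[(i)] Fix $0<\delta\le\delta_0/2$ and let $v=C\delta^{1-\alpha}R^{1-H/2}$. Then $\mathbf Q_x^u\{\min_{s\le v}|B_s|>\rho_1\}\to0$ as $R\to\infty$, uniformly in $|x|\le\delta R$ and $u\ge v$.
\item[(ii)] For $|x|\le\rho_1$, $1\le s\le u$ and $L>0$, we have $\mathbf Q_x^u\{|B_s|>L\}\le Ce^{-L/2}$.
\item[(iii)] For $|x|\le\rho_1$ and $u\ge1$, the density of $B_u$ under $\mathbf Q_x^u$ is within $Ce^{-cu}$ of $\phi/\|\phi\|_1$ in $L^1$. Moreover $\|\phi\|_1\ge c$ and $\|e^{|\cdot|}\phi\|_2\le C$.
\item[(iv)] If $\phi'$ is the $L^2$-normalized ground state of $\cH$ in a ball $D'$ with $B(0,L)\subset D'\subset D$, then $\|\phi'-\phi\|_1\to0$ as $L\to\infty$, uniformly in $R$ and $D'$.
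\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: weighted bounds.} We use the method of Agmon \cite{Agm}. Lemma \ref{kato}, a quadratic partition of unity on scale one, and \eqref{P3} give
$$
\int|S|f^2\le\tfrac14\|\nabla f\|_2^2+C\int(\rho+|x|)^{\beta\nu}f^2,\qquad f\in W_0^{1,2}(D).
$$
Since $\beta\nu<H/2$, \eqref{P1} yields $\lambda\le C$. A test function in the unit ball and \eqref{P3} yield $\lambda\ge-C$. Consequently there is $\rho_1\ge\rho$ such that
\begin{equation}\label{form}
\langle f,(\cH-\lambda)f\rangle\le-\int\Big(1+\frac h2\Big)f^2+C\int_{B(0,\rho_1)}f^2 .
\end{equation}
For $b\in[0,1]$ and $g=e^{b|\cdot|}f$, it follows that
\begin{equation}\label{agmon}
\langle e^{2b|\cdot|}f,(\cH-\lambda)f\rangle=\langle g,(\cH-\lambda)g\rangle+\tfrac{b^2}2\|g\|_2^2\le-\tfrac12\|g\|_2^2+C\|f\|_2^2 .
\end{equation}
The operators $P_s=e^{s(\cH-\lambda)}$ are contractions of $L^2(D)$. Apply \eqref{agmon} to $P_sf$, and use Gronwall's lemma and then duality. This gives
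\begin{equation}\label{weighted}
\|e^{b|\cdot|}P_sf\|_2\le C\|e^{b|\cdot|}f\|_2,\qquad|b|\le1,\ s\ge0 .
\end{equation}
Also by \eqref{agmon}, every normalized Dirichlet eigenfunction $f$ in $D$ or in a smaller ball, with eigenvalue at least $\lambda-1/4$, satisfies
\begin{equation}\label{decay}
\|e^{|\cdot|}f\|_2\le C .
\end{equation}

\emph{Step 2: pointwise bounds.} Arguing as in \eqref{Smom}, with \eqref{P3} and $\beta\nu<1/2$, we get
$$
\E_x\Big[\exp\Big\{2\int_0^1|S(B_s)|ds\Big\};\tau_D>1\Big]\le Ce^{C\sqrt{|x|}}.
$$
By the Feynman--Kac formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|P_1f(x)|^2\le Ce^{C\sqrt{|x|}}\int e^{-|x-y|^2/2}f(y)^2dy .
\end{equation}
Hence, for $|x|\le\rho_1$, the kernel $k_x=P_1(x,\cdot)$ satisfies $\|e^{|\cdot|}k_x\|_2\le C$. Taking $f=\phi$ and using \eqref{decay} gives $\phi\le C$. It follows that $\|\phi\|_1\ge c$, that $\int_{B(0,L_0)}\phi^{1/2}\ge c$ for some constant $L_0$, and that
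\begin{equation}\label{mass}
P_u1\ge cP_u\phi=c\phi .
\end{equation}

For any event $\Gamma\subset\{\tau_D>u\}$, the Cauchy--Schwarz inequality gives
$$
\phi(x)=P_u\phi(x)\ge\frac{\E_x[\phi(B_u)^{1/2};\Gamma]^2}{\E_x[\exp\{\int_0^u(\lambda+h-S)(B_s)ds\};\Gamma]}.
$$
First take $u=1$ and $\Gamma=\{\max_{s\le1}|B_s|<2L\}$, with $L\ge L_0$ fixed. By \eqref{P3} and Lemma \ref{kato},
\begin{equation}\label{harnack}
\phi\ge c_L\quad\text{on }B(0,L).
\end{equation}
Next let $|x|=r\in[\rho_1,\delta_0R/2]$, and take $u=rR^{-H/2}$ and $\Gamma=\{\tau_D>u\}$. A Brownian bridge of duration $u$ from $x$ to a point of $B(0,L_0)$ stays in $D$ with probability at least $1/2$. So the numerator is at least $cu^{-d}e^{-Cr^2/u}$. By \eqref{crude} and Lemma \ref{kato}, the denominator is at most $2e^{CuR^H}$. Thus
\begin{equation}\label{far}
\phi(x)\ge\exp\{-CrR^{H/2}\}.
\end{equation}

\emph{Step 3: proof of (i).} Let $|x|=r\in(\rho_1,\delta R]$. Let $\tau$ be the hitting time of the closed ball of radius $\max\{r/2,\rho_1\}$, and let $P_s'$ be the semigroup $P_s$ with additional killing on that ball. By \eqref{form} and \eqref{P2},
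$$
\|P_s'\|_{2\to2}\le\exp\{-csR^H(r/R)^\alpha\}.
$$
For $1\le w\le u$, the bounds \eqref{point}, \eqref{mass}, \eqref{far} and $\|P_{u-w}1\|_2\le|D|^{1/2}$ give
$$
\mathbf Q_x^u\{\tau>w\}=\frac{P_w'P_{u-w}1(x)}{P_u1(x)}\le\exp\big\{CrR^{H/2}-c(w-1)R^H(r/R)^\alpha\big\}.
$$
Choose $w=1+C'R^{1-H/2}(r/R)^{1-\alpha}$ with $C'$ large. Then this probability is at most $\exp\{-R^{H/2}\}$. We repeat the argument from $B_\tau$, and reach radius $\rho_1$ in at most $C\log R$ steps. Since $\alpha<1$, the times $w$ add up to at most $C\log R+C\delta^{1-\alpha}R^{1-H/2}$. This proves (i).

\emph{Step 4: proof of (ii).} By \eqref{mass} and \eqref{harnack}, $P_u1(x)\ge c$. By \eqref{weighted},
$$
\int_{|y|>L}P_{s-1}k_x\cdot P_{u-s}1\le e^{-L/2}\|e^{|\cdot|}P_{s-1}k_x\|_2\,\|e^{-|\cdot|/2}P_{u-s}1\|_2\le Ce^{-L/2}.
$$

\emph{Step 5: proof of (iii) and (iv).} Let $\phi_2$ be a normalized second eigenfunction, with eigenvalue $\lambda-\mu$. We show that $\mu\ge c$, and may assume $\mu\le1/4$. By \eqref{decay}, we can fix $L$ so that $\phi$ and $\phi_2$ have $L^2$ norm at most $1/10$ outside $B(0,L)$. The ground state representation gives
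$$
\tfrac12\int\phi^2|\nabla(\phi_2/\phi)|^2\le\mu .
$$
By \eqref{harnack} and Poincar\'e's inequality, $\|\phi_2-m\phi\|_{L^2(B(0,L))}\le C\sqrt\mu$ for some $m\in\R$. Orthonormality then gives $\sqrt{1+m^2}\le C\sqrt\mu+(1+|m|)/10$. So $\mu\ge c$.

The density of $B_u$ is proportional to $P_{u-1}k_x=\phi(x)\phi+g$. Here $\|g\|_2\le Ce^{-cu}$ by the spectral gap, and $\|e^{|\cdot|}g\|_2\le C$. Hence $\|g\|_1\le Ce^{-c'u}$. Since $\phi(x)\ge c$, this proves (iii).

For (iv), use as a test function $\phi$ multiplied by a cutoff at radius $L$. This shows that the top eigenvalue in $D'$ is $\lambda-o(1)$ as $L\to\infty$. The gap gives $\|\phi'-\phi\|_2\to0$, and \eqref{decay} upgrades this to $L^1$.
\end{proof}

\subsection{Proof of Theorems \ref{T4} and \ref{T5}}\label{final}

Fix $a>1$ and $\epsilon>0$, and let $R=t^\xi$. Choose a compact $\cK\subset\cC$ with $\P\{W\in\cK\}\ge1-\epsilon$, such that every $f\in\cK$ satisfies the conclusions of Theorem \ref{T1} for the horizons $1$ and $a$. By Lusin's theorem we may assume that $T_1$ and $1\{z_a\ne z_1\}$ are continuous functions on $\cK$.

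Enumerate the closed cubes with rational vertices. Apply Proposition \ref{peak} to the $i$-th cube with error $\epsilon2^{-i}$, and let $R_i$ be the resulting threshold for $R$. Let $\Omega_t$ be the event that $W_t\in\cK$ and that the conclusion of the proposition holds for all $i$ with $R_i\le R$. Then $\P(\Omega_t)\ge1-2\epsilon$. As in Section \ref{weak}, it suffices to fix a typical realization and to argue along a sequence $t\to\infty$ on which $\Omega_t$ occurs and $W_t\to f\in\cK$.

Let $b\in\{1,a\}$, $z=z_b(f)$ and $T=T_b(f)<b$. Choose a rational cube $U$ with $z$ in its interior, such that $z$ is the only maximizer of $f$ on $U$. Since $R^{-H}Y(R\,\cdot)\to f$, the maximizer $X$ of $Y$ on $U_R$ satisfies $X/R\to z$. So for small $\delta_0$ the ball $D=B(X,\delta_0R)$ is eventually contained in $U_R$. The bounds \eqref{P1}--\eqref{P3} hold on $D$ because $\Omega_t$ occurs. The bounds \eqref{crude} follow from $R^{-H}Y(R\,\cdot)\to f$ and \eqref{nlog}.

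Let $\delta>0$ be small. By Lemma \ref{laplace}, with $\Q_{bt}$-probability tending to one, $|B_s-X|\le\delta R$ for all $s\in[Tt,bt]$. Condition on $B_{Tt}=x$ and on the path staying in $D$ during $[Tt,bt]$. By \eqref{dec}, the path after time $Tt$ then has law $\mathbf Q_x^{(b-T)t}$. Since $R^{1-H/2}=t$, Proposition \ref{relax}(i) shows that, with probability tending to one, it comes within $\rho_1$ of $X$ by time $(T+C\delta^{1-\alpha})t$. We apply (ii) and (iii) from that moment. As $\delta$ is arbitrary,
\begin{equation}\label{concl}
\big\|\pi_{bt}-\phi/\|\phi\|_1\big\|_1\to0,\qquad
\Q_{bt}\{|B_{st}-X|>L_t/2\}\to0\quad(T<s\le b).
\end{equation}

Take $b=1$. By \eqref{concl} and the bounds on $\phi$ in (iii), $X_t-X$ stays bounded. So $\Q_t\{|B_t-X_t|>L_t\}\to0$. This holds however slowly $L_t$ diverges, which gives \eqref{tight}. Next, $B(X,L_t/2)\subset B(X_t,L_t)\subset D$ eventually, so (iv) gives \eqref{gs}.

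For $s<T$ we have $\gamma^1_s(f)\ne z$, so Lemma \ref{laplace} gives $\Q_t\{|B_{st}-X_t|\le L_t\}\to0$. Together with \eqref{concl}, this shows that the left hand side of \eqref{frac} tends to $1-T_1(f)$ in $\Q_t$-probability. Since $T_1(W_t)\to T_1(f)$, we obtain \eqref{frac}.

If $z_a(f)=z_1(f)$, we use the same $U$ and $D$ for both horizons, and \eqref{concl} gives $\|\pi_{at}-\pi_t\|_1\to0$. Otherwise the two densities concentrate on disjoint balls, and their distance tends to $2$. This proves the convergence in Theorem \ref{T5}. The limit as $a\downarrow1$ follows from the last assertion of Theorem \ref{T1}. The limit as $a\to\infty$ holds because $z_a$ has the law of $a^\xi z_1$, and $z_1\ne0$ a.s. \qed

\section{The variational problem}\label{var}

This section proves Theorem \ref{T1}. The difficulty is that a maximizer might keep climbing, on smaller and smaller scales, until its time runs out. We show that at a typical small scale a local resampling of $W$ traps it with probability bounded below. This is a finite energy argument, in the spirit of \cite{BK}.

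Only the law of $W$ matters here, so we use a representation that is local in space and scale. Let $\psi\ge0$ be a non-zero smooth function that is radial, non-increasing and supported in the unit ball. Let $\eta$ now be a white noise on $\R^d\times(0,\infty)$. After multiplying $\psi$ by a constant, we may take
$$
W(x)=\iint\Big[\psi\Big(\frac{x-y}s\Big)-\psi\Big(\frac ys\Big)\Big]s^{H-(d+1)/2}\eta(dy,ds).
$$
Indeed, this field has stationary isotropic increments and is $H$-self-similar. Put
$$
\Phi(u)=c\int_{1/4}^{1/2}\int_{|y|\le3/2}\psi\Big(\frac{u-y}s\Big)s^{H-(d+1)/2}dy\,ds,
$$
with $c$ chosen so that $\Phi=1$ on $B(0,1)$. This function is radial and non-increasing, and vanishes off $B(0,2)$. Adding a multiple of $\Phi((\cdot-y)/\varrho)$ to $W$ amounts, up to an additive constant, to a Cameron--Martin shift of $\eta$.

\subsection{Uniqueness}

\begin{lemma}\label{unique}
For fixed $a$, the maximizer of $M_a(W)$ is a.s.\ unique. Almost surely every local maximum of $W$ is strict.
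\end{lemma}

\begin{proof}
The first step is the usual argument for Gaussian maxima; compare \cite{KP}. Let $g=\Phi((\cdot-y)/\varrho)$ with $y,\varrho$ rational. The function $\epsilon\mapsto M_a(W+\epsilon g)$ is convex, hence differentiable almost everywhere. By the theorems of Fubini and Cameron--Martin, it is a.s.\ differentiable at $0$. The derivative equals $\int_0^ag(\gamma_s)ds$ for every maximizer $\gamma$. These functions $g$ separate finite measures, so all maximizers have the same occupation measure. The same argument shows that $W$ has a unique maximizer on each rational cube, which gives the second assertion.

Let $\gamma$ be a maximizer, and let $T$ be the first time at which $W(\gamma_s)$ is maximal. By (F2), $\gamma$ is constant on $[T,a]$. It is injective on $[0,T]$, because erasing a loop and waiting longer at the endpoint would increase the action. So the support of the occupation measure is a simple arc starting at $0$, possibly reduced to a point. The time at which $\gamma$ reaches a point of this arc is the occupation mass of the part before that point. Thus the occupation measure determines $\gamma$.
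\end{proof}

\subsection{A trapping lemma}

Let $\bar B$ be the closed ball of radius $3$ about the origin. For $m\ge1$ and $b>0$, let $\cG(m,b)$ be the set of continuous functions $F_0$ that vanish off $\bar B$, satisfy $|F_0|\le b$, and have a point $y$ with $|y|\le1/2$ such that
\begin{equation}\label{cone}
5m|u-y|\le F_0(y)-F_0(u)\le b|u-y|^{H/2},\qquad u\in\bar B .
\end{equation}

\begin{lemma}\label{trap}
Given $m$ and $b$, there are $L=2^j$, $A$ and $t_0$ with the following property. Let $f\in\cC$, let $F$ be continuous and vanish off $\bar B$, and assume that
\begin{equation}\label{reg}
\sup|F|+\sup_{\bar B}|f|+\sup_{B(0,1)}|\nabla(f-F)|\le m .
\end{equation}
Suppose that a maximizer $\gamma$ for $f$, with some starting point and horizon $t\ge t_0$, ends at $z\in B(0,1)$, and that $|f-f(z)|\le2mL^H$ on $B(z,L)$. Let $F_0\in\cG(m,b)$ and
$$
\tilde f=f-F+F_0+A\Phi .
$$
Then the point $y$ of \eqref{cone} is a local maximum of $\tilde f$. Every maximizer $\tilde\gamma$ for $\tilde f$, with the same starting point and horizon, ends at $y$.
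\end{lemma}

\begin{proof}
In this proof constants do not depend on $A$. Let $M$ and $\tilde M$ be the two maximal actions, and put $h=\tilde f(y)-\tilde f$. By \eqref{reg}, $|(f-F)(u)-(f-F)(y)|\le4m|u-y|$ on $\bar B$. So
\begin{equation}\label{hb}
|u-y|+A(1-\Phi(u))\le h(u)\le C|u-y|^{H/2}+A(1-\Phi(u)),\qquad u\in\bar B .
\end{equation}
In particular $y$ is the unique maximizer of $\tilde f$ on $\bar B$.

\emph{Step 1. There is $\tau_1$ such that, if $\tilde f(\tilde\gamma_t)\le\tilde f(y)$ and $\tilde\gamma$ spends more than time $\tau_1$ in $\bar B$, then $\tilde\gamma_t=y$.}

By (F2), $h\ge0$ along $\tilde\gamma$. So
$$
v(s)=\int_s^t\Big(h(\tilde\gamma_w)+\tfrac12|\dot{\tilde\gamma}_w|^2\Big)dw
$$
is non-negative and non-increasing. Suppose that $u=\tilde\gamma_s\in\bar B$. On the segment from $u$ to $y$ we have $\Phi\ge\Phi(u)$, so \eqref{hb} gives $h\le h^*:=Ch(u)^{H/2}+h(u)$ there. Compare $\tilde\gamma$ after time $s$ with the path that runs along this segment at speed $\sqrt{h^*}$ and then rests, truncated at time $t$. Since $|u-y|\le\min\{h(u),4\}$, we get
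$$
v(s)\le\tfrac32|u-y|\sqrt{h^*}\le C\min\{h(u)^{1+H/4},h(u)^{1/2}\}.
$$
Hence $-v'\ge c\max\{v^{4/(4+H)},v^2\}$ at almost every time spent in $\bar B$. The time spent in $\bar B$ while $v>0$ is therefore at most
$$
\tau_1=\int_0^\infty\frac{dv}{c\max\{v^{4/(4+H)},v^2\}}<\infty .
$$
If $v(s)=0$ with $s<t$ and $\tilde\gamma_s\in\bar B$, then $\tilde\gamma=y$ on $[s,t]$.

\emph{Step 2. The gain $\tilde M-M$ is large.}

Put $\tau=2\tau_1+2$ and $t_0=2\tau$. Choose $L=2^j\ge4$ with $L^{2-H}>16m\tau^2$. Then $\gamma$ stays in $B(z,L)$ during $[t-2\tau,t]$. Indeed, suppose that $|\gamma_s-z|=L$ at such a time. Comparison with resting at $\gamma_s$ gives
$$
L^2\le2(t-s)^2\big(f(z)-f(\gamma_s)\big)\le16m\tau^2L^H,
$$
a contradiction.

Follow $\gamma$ until it first enters $\bar B$ or until time $t-2\tau$, whichever comes first. Up to this time $\tilde f=f$ along the path, and at this time the path is within $L$ of $z$. Then move straight to $y$ in time $\tau$, and rest there for the remaining time, which is at least $\tau$. We have $f\le f(z)$ along $\gamma$, and $\tilde f(y)\ge f(z)+A-C$. So for large $A$,
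\begin{equation}\label{gain}
\tilde M-M\ge A\tau-C .
\end{equation}
On the other hand $\tilde f-f\le(A+C)1_{\bar B}$. Hence, for large $A$, the path $\tilde\gamma$ spends at least time $\tau/2=\tau_1+1$ in $\bar B$.

\emph{Step 3. For large $A$ we have $\tilde f(\tilde\gamma_t)\le\tilde f(y)$.}

Suppose that $\tilde\lambda=\tilde f(\tilde\gamma_t)>\tilde f(y)$. Then $\tilde\gamma_t\notin\bar B$. Replace the part of $\tilde\gamma$ between its first and last visits to $\bar B$ by a straight segment of duration $A^{-1/2}$, and spend the saved time at the endpoint. We compare the action of the new path in $f$ with that of $\tilde\gamma$ in $\tilde f$.

Write each action as $\tilde\lambda t$ minus a cost. By (F2), the integrand of the cost is non-negative along $\tilde\gamma$. So the removed part costs at least $A^{-1/2}(\tilde\lambda-\tilde f(y))$. The segment costs at most $A^{-1/2}(\tilde\lambda+m)+18A^{1/2}$. The final wait costs nothing, and the other parts are unchanged. Hence $\tilde M-M\le C\sqrt A$, which contradicts \eqref{gain} for large $A$.

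By Steps 2 and 3, Step 1 applies.
\end{proof}

\subsection{The endpoint is a local maximum}

For $x\in\R^d$ and $r>0$, put $f_{x,r}(u)=r^{-H}(W(x+ru)-W(x))$ and
$$
F_{x,r}(u)=r^{-H}\iint_{s\le r,\ |y-x|\le2r}\psi\Big(\frac{x+ru-y}s\Big)s^{H-(d+1)/2}\eta(dy,ds).
$$
The joint law of these fields does not depend on $(x,r)$. The field $F_{x,r}$ vanishes off $\bar B$ and is H\"older continuous of order $H/2$. On $B(0,1)$ the difference $f_{x,r}-F_{x,r}$ involves, up to a constant, only the noise with $s>r$, and it is smooth there. Let $\Lambda(x,r)$ be the left hand side of \eqref{reg} for $(f_{x,r},F_{x,r})$. It has all moments.

\begin{lemma}\label{positive}
For each $m$ there is $b$ such that $\P\{F_{0,1}\in A\Phi+\cG(m,b)\}>0$ for every $A$.
\end{lemma}

\begin{proof}
Let $U\subset B(0,1/4)$ be a closed cube centered at $0$. For $\delta\ge0$, consider the set of $g\in C(U)$ that have a maximizer $y$ with
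$$
g(y)-g(u)\ge c|u-y|^\alpha-\delta\qquad(u\in U,\ |u-y|<1/\rho).
$$
This set is closed. For $\delta>0$ and large $R$, it contains $R^{-H}Y(R\,\cdot)$ with probability at least $1-\epsilon$, by \eqref{P2}. These fields converge in law to $W$. Let $R\to\infty$, then $\delta\to0$, then $\epsilon\to0$. We find that a.s.\ $W$ has a maximizer $y$ on $U$ with $W(y)-W(u)\ge c|u-y|^\alpha$ for all $u\in U$ near $y$. Adding a bump at $0$ shows that $y$ is interior with positive probability.

Write $F=F_{0,1}$. Recall that $\alpha<1$ and that $W-F$ is smooth on $B(0,1)$. So there are deterministic $\varrho<1/4$, $y_0$ and $b_0$ for which the following event has positive probability. The supremum and the $H/2$-H\"older constant of $F$ are at most $b_0$, and some $y\in U\cap B(y_0,\varrho)$ satisfies
$$
F(y)-F(u)\ge5m|u-y|\qquad\text{for }|u-y|\le3\varrho .
$$
On this event $F+(2b_0+20m)\Phi((\cdot-y_0)/\varrho)$ belongs to $\cG(m,b)$ for a deterministic $b$. This bump and $A\Phi$ are both produced by Cameron--Martin shifts of the noise in $\{s\le1,|y|\le2\}$. The lemma follows.
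\end{proof}

\begin{proposition}\label{locmax}
For fixed $a$, the endpoint $z_a$ is a.s.\ a local maximum of $W$.
\end{proposition}

\begin{proof}
By scaling we take $a=1$, and write $z=z_1$. Let
$$
\ell=\sup\{\varrho\ge0:W\le W(z)\text{ on }B(z,\varrho)\}.
$$
Suppose that $\P\{\ell=0,|z|\le C_1\}=3\epsilon>0$ for some $C_1$.

\emph{Most scales are regular.} Let $x_k$ be the point of $d^{-1}2^{-k}\Z^d$ nearest to $z$, and put $\Lambda_k=\Lambda(x_k,2^{-k})$. On $\{|z|\le C_1\}$, the sequence $(x_1,\dots,x_N)$ takes at most $C^N$ values. For each deterministic value, $(\sum_{k\le N}\Lambda_k^2)^{1/2}$ is a seminorm of $\eta$ with mean at most $C\sqrt N$.

Shift $\eta$ by $g\in L^2$, and let $g_i$ be the norm of $g$ on $\{2^{-i-1}<s\le2^{-i}\}$, $i\in\Z$. This layer changes the fields by at most $C2^{-iH}g_i$, and their gradients by at most $C2^{i(1-H)}g_i$, before rescaling. So $\Lambda_k$ changes by at most
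$$
C\sum_i2^{-\min\{H,1-H\}|i-k|}g_i .
$$
By Young's inequality, the seminorm changes by at most $C\|g\|_{L^2}$. Gaussian concentration \cite{LT} and a union bound over the $C^N$ sequences give
$$
\sum_{k\le N}\E\big[\Lambda_k^2;\,|z|\le C_1\big]\le CN .
$$
So we can fix $m$ such that, for every $N$, at most $N/4$ indices $k\le N$ have $\P\{\Lambda_k>m,|z|\le C_1\}>\epsilon$. Take $b$ from Lemma \ref{positive}, and $L=2^j,A,t_0$ from Lemma \ref{trap}. For infinitely many $k$, the event
$$
E_k=\{\ell=0,\ \Lambda_k\le m,\ \Lambda_{k-j}\le m\}
$$
has probability at least $\epsilon$.

\emph{Resampling.} Take such a $k$, large, and put $r=2^{-k}$. For $x\in d^{-1}r\Z^d$, let $W^x$ be obtained by resampling $\eta$ on $\{s\le r,|y-x|\le2r\}$. It has the law of $W$. The new local field $F'_{x,r}$ is independent of $\eta$, and
$$
p_0=\P\{F'_{x,r}\in A\Phi+\cG(m,b)\}>0
$$
does not depend on $x$ or $r$.

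Suppose that $E_k$ occurs, that $x_k=x$, and that $F'_{x,r}\in A\Phi+\cG(m,b)$. Measure space from $x$ in units of $r$, and time in units of $r^{1-H/2}$. The variational problem for $W$ becomes the one for $f_{x,r}$, with horizon $r^{H/2-1}\ge t_0$. The bound $\Lambda_k\le m$ is \eqref{reg}, and $\Lambda_{k-j}\le m$ gives the hypothesis on $B(z,L)$. By Lemma \ref{trap},
$$
|z(W^x)-x|\le r\qquad\text{and}\qquad\ell(W^x)>0 .
$$
Moreover $\sup|W^x-W|\le Cr^H$.

Fix $\delta>0$. If $\ell(W)=0$, there is $u\in B(z,\delta/2)$ with $W(u)>W(z)$. By uniqueness and (F1), all potentials uniformly close enough to $W$ then have $\ell<\delta$. So for large $k$ there is $E_k'\subset E_k$, determined by $\eta$ and of probability at least $\epsilon/2$, on which the above resampling also gives $\ell(W^x)<\delta$. Summing over $x$,
\begin{align*}
\frac{\epsilon p_0}2&\le\sum_x\P\big(E_k'\cap\{x_k=x\}\big)\,p_0
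\le\sum_x\P\big\{|z(W^x)-x|\le r,\ 0<\ell(W^x)<\delta\big\}\\
&=\sum_x\P\{|z-x|\le r,\ 0<\ell<\delta\}\le C\,\P\{0<\ell<\delta\}.
\end{align*}
The right hand side tends to $0$ with $\delta$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Uniqueness, and the fact that $z_a$ is a strict local maximum, follow from Lemma \ref{unique} and Proposition \ref{locmax}.

Let $\gamma$ be any maximizer with horizon $t$. For every $t'>0$,
$$
M_{t'}(W)\ge M_t(W)+(t'-t)W(\gamma_t).
$$
For $t'>t$ this follows by waiting at the endpoint. For $t'<t$ it follows by truncating $\gamma$ and using (F2). So $t\mapsto M_t(W)$ is convex, and $W(\gamma_t)$ is a subgradient at $t$.

By Fubini's theorem, a.s.\ the derivative of this function is, for almost every $t$, the value of $W$ at a strict local maximum. There are only countably many such values, and the level sets of a monotone function are intervals. So almost every $t$ lies in an open interval on which $M_t(W)$ is affine. By scaling, the probability that a given $t$ has this property does not depend on $t$. It is therefore one for $t=a$.

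Let $b<b'$ lie in this interval around $a$. The endpoint value of any maximizer with horizon $b$ equals the slope. Hence this maximizer, extended by waiting, is a maximizer with horizon $b'$. Uniqueness holds a.s.\ for all rational horizons. It follows that all horizons in the interval have a unique maximizer, with the same endpoint, and that $\gamma^a$ reaches this endpoint at a time $T_a<a$. By (F2), it stays there from its first visit on.

Finally, the strict local maxima form a countable set, and $W$ has stationary increments. So a fixed point is a.s.\ not one of them. Thus $z_a\ne0$ and $T_a>0$. \qed

\end{document}
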